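# Finite presentation of exponential fields by a norm and a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby proved that every finitely generated, kernel-preserving, strong extension of ELA-fields is finitely presented. His proof quotes Zilber's Thumbtack Lemma, and later treatments use equivalent statements about Kummer maps. We give a short proof from elementary field theory, including the uniqueness of the field that a presentation defines. The degree of a norm produces a lattice. A trace shows that a basis of this lattice gives an explicit vector-space basis of the partial exponential field. The theorem is read off from that basis.

## 1. The theorem and its history

### Definitions

Fields have characteristic zero, and *subspace* means $\mathbb Q$-subspace. A *partial E-field* is a field $P$ with a homomorphism $x\mapsto e^x$ from a subspace of $P$ to $P^\times$. An *ELA-field* is an algebraically closed field in which this map is defined everywhere and is surjective.

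Fix an ELA-field $F$. An *extension* of $F$ will always mean an ELA-field $K\supseteq F$ whose exponential map extends that of $F$ and has the same kernel. All subspaces of $K$ considered in Sections 1–4 contain $F$. For such a subspace $A$, put
$$F_A=F(A,e^A),$$
regarded as a partial E-field with domain $A$. For $A\subseteq B$ with $B/A$ finite-dimensional, put
$$\delta(B/A)=\operatorname{td}(F_B/F_A)-\dim_{\mathbb Q}(B/A).$$
This quantity is additive in towers.

- $A$ is *strong* in $K$ if $\delta(B/A)\ge0$ for all such $B$. The extension is *strong* if $F$ is strong in $K$.
- $A$ *generates* $K$ if no proper ELA-subfield of $K$ contains $A$. The extension is *finitely generated* if some $A$ with $\dim A/F<\infty$ generates $K$.
- $K$ is a *free closure* of $F_A$ if it has a well-ordered basis $(x_\alpha)$ modulo $A$ such that, for each $\alpha$, exactly one of $x_\alpha,e^{x_\alpha}$ is algebraic over $F_{A_\alpha}$. Here $A_\alpha=A+\sum_{\beta<\alpha}\mathbb Qx_\beta$.

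Kirby's field $(F_A)^{ELA}$ [K, Construction 2.13] is built by repeating three operations $\omega$ times:

1. Adjoin algebraically independent exponentials for a basis of the current field modulo the domain of exp.
2. Adjoin algebraically independent logarithms for a maximal family that is multiplicatively independent modulo the image of exp.
3. Take the algebraic closure.

The coherent roots $e^{x/m}$ are chosen arbitrarily. The independence conditions keep the kernel from growing. Listing the new basis vectors in order of appearance shows that every outcome is a free closure in our sense.

A countable extension is *finitely presented* if it is isomorphic to $(F_A)^{ELA}$ for some generating $A$ with $\dim A/F<\infty$ [K, Definition 3.9]. This definition presupposes that the outcome does not depend on the choices, so we prove that as well.

**Theorem** (Kirby [K, Theorem 3.11]). *Let $K$ be a finitely generated strong extension of $F$. There is a generating subspace $A$, with a finite basis $a_1,\dots,a_n$ modulo $F$, such that:*

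1. *The kernel of the map*
$$F[X_1,\dots,X_n,Y_1^{\mathbb Q},\dots,Y_n^{\mathbb Q}]\to K,\qquad X_i\mapsto a_i,\quad Y_i^q\mapsto e^{qa_i},$$
*is generated by finitely many elements of $F[X,Y^{\pm1}]$.*
2. *$K$ is a free closure of $F_A$.*
3. *If $F$ is countable, every free closure of $F_A$ is isomorphic to $K$ over $F_A$. In particular, $(F_A)^{ELA}$ is well defined and $K$ is finitely presented.*

The countability assumption in (3) is the one in Kirby's definition. Parts (1) and (2) hold in every cardinality.

### Previous proofs

The difficulty is that the equations satisfied by $(a,e^a)$ need not determine those satisfied by the infinitely many roots $e^{a/m}$. Kirby handles this by quoting the Thumbtack Lemma, over fields that already contain infinite towers of radicals [K, Facts 2.16 and 3.7]. He then runs an induction with three cases [K, Theorem 2.18]. The main treatments of the quoted input are the following.

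- Zilber [Z] and Bays–Zilber [BZ] use divisors on a normal projective model, followed by Kummer theory.
- Bays, Gavrilovich and Hils [BGH], following an idea of Gabber, avoid divisors. They show that a summation map on a power of the variety is dominant. They then use the components of its generic fibre to bound the index of a Galois image in a Tate module.
- Bays and Kirby [BK, §§3–4] redevelop the theory for $\Gamma$-fields. They obtain "good bases" (Proposition 3.22) from a finite-index theorem for the Kummer map (Proposition 3.24).

The last two papers also treat abelian varieties, which we do not.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **It uses no algebraic geometry or valuation theory.** The homomorphism $z\mapsto\deg_t N(z)$ supplies the finiteness that is needed.
2. **It uses no Kummer pairing, profinite group or Galois image.** An explicit vector-space basis replaces them, and gives both the finite presentation and the required embeddings.
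3. **The induction has a single step.** That step uses the basis statement only over $F$ itself, so no relative version over a tower of radicals is needed.

Sections 2–4 contain the whole proof. Beyond elementary field theory, they use only the structure of finitely generated abelian groups and Hilbert's basis theorem. Section 5, which the Theorem does not need, treats Kirby's other base fields.

Several ideas are borrowed. Minimising $\delta$ comes from Hrushovski [H], and extending an embedding one element at a time is as in [K]. Passing to a saturated lattice is as in [Z, BZ]. The statement of Lemma 1 is known [Ma]. Linear independence of radicals is classical [Mo], and its proof by traces is folklore. The term "good basis" is from [BK], where it refers to a property like Corollary 3.

## 2. Good bases

**Lemma 1 (norm).** *Let $L/k$ be a finitely generated field extension, with $k$ algebraically closed in $L$. Every subgroup $G\le L^\times/k^\times$ of finite rank $n$ is isomorphic to $\mathbb Z^n$.*

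*Proof.* Given $t\in L\setminus k$, extend $t$ to a transcendence basis of $L/k$. Let $R$ be the rational function field that this basis generates over $k$, and put
$$\varphi_t(z)=\deg_t N_{L/R}(z).$$
Here $\deg_t$ is the degree in $t$ of the numerator minus that of the denominator. Then $\varphi_t$ is a homomorphism $L^\times/k^\times\to\mathbb Z$, and $\varphi_t(t)=[L:R]\neq0$.

Hence $G$ is torsion-free, and the $\varphi_t$, as linear forms on $G\otimes\mathbb Q$, have zero common kernel. Some $n$ of them are therefore linearly independent, and these embed $G$ in $\mathbb Z^n$. ∎

Let $K$ be an extension of $F$, and let $B\subseteq K$ have finite dimension $n$ modulo $F$. Put $S=(\mathbb Q\cap[0,1))^n$. Call a basis $a$ of $B$ modulo $F$ *good* if
$$(e^{q\cdot a})_{q\in S}\ \text{ is a vector-space basis of } F_B \text{ over } F(a,e^a).$$

**Proposition 2 (trace).** *$B$ has a good basis. Given a subspace $F\subseteq A\subseteq B$, the good basis can be chosen to begin with a basis of $A$ modulo $F$.*

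*Proof.* Take any basis $b$ of $B$ modulo $F$, and put
$$L=F(b,e^b),\qquad \Lambda=\{x\in B:e^x\in L\}.$$
Then $B\subseteq L$, and every element of $B$ has a positive integer multiple in $\Lambda$. Since exp maps $F$ onto $F^\times$ and its kernel lies in $F$, it embeds $\Lambda/F$ in $L^\times/F^\times$. By Lemma 1, $\Lambda/F\cong\mathbb Z^n$.

The group $\Lambda/(\Lambda\cap A)\subseteq B/A$ is finitely generated and torsion-free, hence free. So a $\mathbb Z$-basis of $\Lambda\cap A$ modulo $F$ extends to a $\mathbb Z$-basis $a$ of $\Lambda$ modulo $F$. We have $F(a,e^a)=L$, and for $q\in\mathbb Q^n$,
$$e^{q\cdot a}\in L\iff q\in\mathbb Z^n.$$

*Spanning.* Every $e^x$ with $x\in B$ is an $L$-multiple of some $e^{q\cdot a}$ with $q\in S$. The $L$-span of these elements is therefore a ring. It is algebraic over $L$, so it is a field, namely $F_B$.

*Independence.* Suppose that $\sum_q c_qe^{q\cdot a}=0$, where the sum is over finitely many $q\in S$ and $c_q\in L$. The radicals $e^{q\cdot a}$ that occur generate a finite extension $E/L$. It is Galois because $L$ contains all roots of unity.

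For distinct indices $q,r$, the radical $u=e^{(q-r)\cdot a}$ is not in $L$. So $\sigma u=\zeta u$ for some $\sigma\in\operatorname{Gal}(E/L)$ and some root of unity $\zeta\ne1$. Then $\operatorname{Tr}u=\operatorname{Tr}\sigma u=\zeta\operatorname{Tr}u$, so $\operatorname{Tr}u=0$. Dividing the relation by $e^{r\cdot a}$ and taking traces gives $[E:L]\,c_r=0$. ∎

Let $M$ be another extension of $F$. An *exponential embedding* $\theta:F_B\to M$ is a field embedding over $F$ with $\theta(e^x)=e^{\theta x}$ for all $x\in B$. It is determined by its restriction to $B$, and its image is $F_{\theta B}$.

**Corollary 3.** *Let $a$ be a good basis of $B$. Any field embedding $\theta:F(a,e^a)\to M$ over $F$ of the form $(a,e^a)\mapsto(a',e^{a'})$ extends to an exponential embedding of $F_B$.*

*Proof.* Send $\sum_{q\in S}c_qe^{q\cdot a}$ to $\sum_{q\in S}\theta(c_q)e^{q\cdot a'}$. Each $x\in B$ can be written $c+(m+q)\cdot a$ with $c\in F$, $m\in\mathbb Z^n$ and $q\in S$. So $e^x$ goes to $e^ce^{m\cdot a'}e^{q\cdot a'}=e^{\theta x}$. In particular the map respects products of basis elements. It is therefore a ring homomorphism, and it is injective because $F_B$ is a field. ∎

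## 3. Extending embeddings

Call $x\in K$ *adjacent* to $A$ if $x\notin A$ and at least one of $x,e^x$ is algebraic over $F_A$.

**Lemma 4.**

(i) *If $A$ is strong and $x$ is adjacent to $A$, then exactly one of $x,e^x$ is algebraic over $F_A$, and $A+\mathbb Qx$ is strong.*

(ii) *If $A$ generates $K$ and no element is adjacent to $A$, then $A=K$.*

*Proof.* (i) Put $B=A+\mathbb Qx$. Adjacency gives $\operatorname{td}(F_B/F_A)\le1$, and strongness gives equality. Thus $\delta(B/A)=0$. For any $C\supseteq B$ with $\dim C/B<\infty$, we get $\delta(C/B)=\delta(C/A)\ge0$.

(ii) Every element algebraic over $F_A$ lies in $A$, and so does every logarithm of such an element. Hence $A$ is an ELA-subfield. ∎

**Proposition 5.** *Let $F$ be countable, and let $K,M$ be extensions of $F$. Let $A\subseteq K$ satisfy $\dim A/F<\infty$, and let $\theta:F_A\to M$ be an exponential embedding. Suppose that $A$ is strong in $K$ and generates $K$, and that $\theta A$ is strong in $M$ and generates $M$. Then $\theta$ extends to an isomorphism $K\to M$ of exponential fields.*

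*Proof.* **The step.** Let $x$ be adjacent to $A$, and put $B=A+\mathbb Qx$. Choose a good basis $(a,y)$ of $B$ in which $a$ is a basis of $A$ modulo $F$. Since $y\in\mathbb Q^\times x+A$, it too is adjacent to $A$.

Let $u$ be whichever of $y,e^y$ is algebraic over $F_A$. Extend $\theta$ to a field embedding $\theta_1:F_A(u)\to M$. If $u=y$, put $y'=\theta_1(u)$. If $u=e^y$, let $y'$ be any logarithm of $\theta_1(u)$.

Then $y'\notin\theta A$. Indeed, $y'=\theta z$ with $z\in A$ would give $y=z$ or $e^y=e^z$, and so $y\in z+F\subseteq A$. Hence $y'$ is adjacent to $\theta A$.

By Lemma 4(i), the other coordinates of $(y,e^y)$ and $(y',e^{y'})$ are transcendental over $F_A$ and $F_{\theta A}$ respectively. So $\theta_1$ extends to a field embedding of $F_A(y,e^y)$ with $(y,e^y)\mapsto(y',e^{y'})$.

Restrict this embedding to $F(a,y,e^a,e^y)$ and apply Corollary 3. The resulting exponential embedding of $F_B$ agrees with $\theta$ on $A$, hence on $F_A$. By Lemma 4(i), both $B$ and its image $\theta A+\mathbb Qy'$ are strong, so the step can be repeated.

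**Iteration.** The field $K$ is countable, since $A$ and the kernel are. Enumerate $K$, and at each step take $x$ to be the first adjacent element, stopping if there is none.

No element is adjacent to the union of the resulting subspaces. Such an element would be adjacent at all late stages, so it would eventually have been chosen. By Lemma 4(ii), the union is $K$. The image of $K$ is an ELA-subfield of $M$ containing $\theta A$, so it is $M$. ∎

## 4. Proof of the Theorem

Among the generating subspaces $A$ with $\dim A/F<\infty$, choose one that minimises the nonnegative integer $\delta(A/F)$. For $B\supseteq A$ with $\dim B/A<\infty$, we have
$$\delta(B/A)=\delta(B/F)-\delta(A/F)\ge0.$$
So $A$ is strong. Let $a$ be a good basis of $A$.

**(1)** Every element of $F[X,Y^{\mathbb Q}]$ is a finite sum $\sum_{q\in S}f_qY^q$ with $f_q\in F[X,Y^{\pm1}]$. By goodness, it maps to zero exactly when every $f_q$ vanishes at $(a,e^a)$. The kernel is thus generated by the ideal of $(a,e^a)$ in the noetherian ring $F[X,Y^{\pm1}]$.

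**(2)** Starting from $A$, adjoin adjacent elements one at a time for as long as possible, taking unions at limit ordinals. A union of a chain of strong subspaces is strong, because for a fixed finite tuple both terms of $\delta$ eventually equal their values over the union. By Lemma 4, the process ends at $K$ and produces a basis of the required kind.

**(3)** Let $M$ be a free closure of $F_A$, with basis $(x_\alpha)$. By Proposition 5, applied to the inclusion $F_A\to M$, it suffices to show that $A$ generates $M$ and is strong in $M$.

An ELA-subfield of $M$ containing $A$ contains the kernel, and so contains all logarithms of its nonzero elements. By induction it contains every $x_\alpha$. Thus $A$ generates $M$.

Now let $A\subseteq B\subseteq M$ with $\dim B/A=r<\infty$. The chain $B\cap A_\alpha$ grows at exactly $r$ steps $\alpha_1<\dots<\alpha_r$. Pick $y_j\in B\cap(A_{\alpha_j+1}\setminus A_{\alpha_j})$. Over $F_{A_{\alpha_j}}$, the pair $(y_j,e^{y_j})$ is interalgebraic with $(x_{\alpha_j},e^{x_{\alpha_j}})$, so it has transcendence degree one. That field contains $F_A$ and all the earlier pairs. Hence $\operatorname{td}(F_B/F_A)\ge r$, and $A$ is strong in $M$. ∎

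For countable $F$, Corollary 3 and Proposition 5 also show that the locus of $(a,e^a)$ over $F$ determines $K$ up to isomorphism over $F$. In particular, $F$ has only countably many finitely generated strong extensions up to isomorphism.

## 5. Complement: other base fields

Kirby's uniqueness theorem [K, Theorem 2.18] also allows bases that are not ELA-fields. Our argument covers these too. Write $\mu$ for the group of all roots of unity, and $\mu_m$ for the group of $m$-th roots of unity.

Let $P$ be a partial E-field with domain $A$, algebraic over $\mathbb Q(A,e^A)$. Let $D\subseteq A$ be a subspace containing the kernel, with $\dim A/D<\infty$. Suppose that $P$ is finitely generated as a field over $k_0(A,e^A)$, where the subfield $k_0$ satisfies one of the following conditions.

- **(a)** $k_0$ is countable and algebraically closed, $D\subseteq k_0$, and $e^D=k_0^\times$.
- **(b)** $k_0=\mathbb Q(\mu)$, $\dim D<\infty$, and $e^D=\mu$.

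In Kirby's terminology, (a) is a finitely generated extension of a countable LA-field, and (b) is a finitely generated partial E-field with full kernel.

**Proposition 6.** *Any two kernel-preserving strong ELA-extensions of $P$ that are generated by $P$ are isomorphic over $P$.*

*Proof.* Choose a field $k\supseteq D$, finitely generated over $k_0$, with $P=k(A,e^A)$. In Sections 2 and 3, $F$ serves both as the coefficient field and as the subspace modulo which bases are taken. Give the first role to $k$ and the second to $D$, and replace $F^\times$ by $e^D$. Since $k$ is algebraic over $\mathbb Q(A,e^A)$, this does not change $\delta$ for subspaces containing $A$.

The proofs use only the following facts:

- $k$ is countable and contains $D$, $e^D$ and $\mu$.
- $D$ contains the kernel.
- For $L$ finitely generated over $k$, every finite-rank subgroup of $L^\times/e^D$ is free.

The first two hold by construction. The third is Lemma 1 for $L/k_0$ in case (a), and Lemma 7 below in case (b). So Proposition 5 applies to the identity of $P$. ∎

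**Lemma 7.** *If $L$ is finitely generated over $\mathbb Q(\mu)$, then every finite-rank subgroup $G\le L^\times/\mu$ is finitely generated, and hence free.*

This statement is known [Z, BZ]. The first half of the proof is the standard commutation argument for Schinzel's theorem on abelian binomials [S].

*Proof.* Write $L=L_0(\mu)$, where $L_0$ is finitely generated over $\mathbb Q$ and contains representatives of a maximal independent subset of $G$. The algebraic closure $k_1$ of $\mathbb Q$ in $L_0$ is a number field. Let $w$ be the number of roots of unity in $k_1$.

Let $z$ represent an element of $G$, and choose $m\ge1$ with $z^m\in L_0$. For $\sigma$ in the abelian group $\operatorname{Gal}(L/L_0)$, put $c_\sigma=\sigma z/z\in\mu_m$. Fix $\tau$ in this group, acting on $\mu_m$ as the $g$-th power. The equation $\sigma\tau z=\tau\sigma z$ gives
$$\sigma(c_\tau)/c_\tau=c_\sigma^{\,g-1}\quad\text{for all }\sigma.$$
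Hence $z^{g-1}/c_\tau\in L_0$. The order $d$ of $z$ modulo $\mu L_0^\times$ therefore divides both $m$ and $g-1$, so $\tau$ fixes $\mu_d$. Since $\tau$ was arbitrary, $d\mid w$. Thus the $w$-th power map embeds the torsion-free group $G$ in $\mu L_0^\times/\mu\cong L_0^\times/\mu_w$.

It remains to show that a finite-rank subgroup $H\le L_0^\times$ is finitely generated. Lemma 1 shows this for $H/(H\cap k_1^\times)$. Let $\Sigma$ be the finite set of primes of $k_1$ occurring in a maximal independent subset of $H\cap k_1^\times$. Then $H\cap k_1^\times$ consists of $\Sigma$-units. By Dirichlet's unit theorem, the $\Sigma$-units of a number field form a finitely generated group. ∎
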